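\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\leT}{\leq_{\mathrm T}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\ro}{RO}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Hechler's theorem for the meager ideal\\ and eventual domination at once}
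\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for partially ordered sets $P$ and $Q$, the following are
equivalent: (1) in some ccc forcing extension, $P$ is isomorphic to a cofinal
subset of $(\omega^\omega,\leq^*)$ and $Q$ is isomorphic to a basis of the
meager ideal; (2) countable subsets of $P$ and of $Q$ have strict upper bounds,
and $P$ is Tukey reducible to $Q$. The case $P=Q$ contains the theorems of
Hechler and of Bartoszy\'nski and Kada. As an application,
$\aleph_1<\cov(\M)<\mathfrak b<\mathfrak d<\non(\M)<\mathfrak c$ is consistent.
\end{abstract}

\section{Introduction}

Let $\leq^*$ be the order of eventual domination on $\omega^\omega$, and let
$\M$ and $\N$ be the ideals of meager and of null subsets of $2^\omega$, ordered
by inclusion. Call a partially ordered set \emph{strictly $\sigma$-directed} if
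each of its countable subsets has a strict upper bound. The first part of the
next theorem is Hechler's \cite{He}, and the second is due to Bartoszy\'nski and
Kada \cite{BK}.

\begin{thm}\label{thm:old}
Let $Q$ be strictly $\sigma$-directed.
\begin{enumerate}
\item In some ccc extension, $(\omega^\omega,\leq^*)$ has a cofinal subset
isomorphic to $Q$.
\item In some ccc extension, $\M$ has a cofinal subset isomorphic to $Q$.
\end{enumerate}
\end{thm}

Burke and Kada \cite{BuK} proved the analogue for $\N$, and Farkas \cite{Fa} for
all tall analytic P-ideals. Each of these results prescribes a single order. We
ask which \emph{pairs} of orders can be prescribed for $\omega^\omega$ and $\M$
in the same model.

For directed sets, $P\leT Q$ means that there is a \emph{Tukey map}
$\varphi\colon P\to Q$, that is, a map such that $\{p:\varphi(p)\leq q\}$ is
bounded for each $q\in Q$. A directed set is Tukey equivalent to each of its
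cofinal subsets, and ZFC proves
\[
(\omega^\omega,\leq^*)\leT\M\leT\N
\]
(see \cite{Fr} or \cite[Chapter~2]{BJ}). So the order prescribed for
$\omega^\omega$ has to be Tukey reducible to the one prescribed for $\M$. Our
main result, Theorem~\ref{thm:main}, says that there is no other restriction.

Simple instances already call for a new kind of model. If $\omega^\omega$ has
type $\omega_2$ and $\M$ has type $\omega_2\times\omega_3$, then
$\aleph_1<\cov(\M)=\mathfrak d<\non(\M)$. The consistency of
$\aleph_1<\cov(\M)<\non(\M)$ alone was a problem of Miller \cite{Mi}, which
resists both finite and countable support iteration. Brendle \cite{Br} solved it
with his shattered iterations. For regular uncountable $\kappa<\lambda$ he forces
$\cov(\M)=\non(\N)=\kappa$ and $\cov(\N)=\non(\M)=\lambda$, and he can add
$\mathfrak b=\kappa$ and $\mathfrak d=\lambda$. In Section~3 we place
$\mathfrak b\leq\mathfrak d$ anywhere between these two values, and we allow
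$\lambda$ to be singular. We know of no earlier model of
$\aleph_1<\cov(\M)<\mathfrak b$ or of
$\aleph_1<\cov(\M)\leq\mathfrak d<\non(\M)$, and the singular case is recorded as
open in \cite[Section~12]{CMU}. We also find the Tukey type of $\N$ in our
models, but we cannot prescribe it freely; see Question~\ref{q}.

We start from a non-linear iteration in the style of \cite{He,BK}, from which we
also take the use of ranks for ill-founded orders. Our iteration adds
\emph{names}, in the random algebra, for codes of meager sets. We then add random
reals and evaluate the names. The resulting forcing is not ccc. The new point is
that the subalgebra which remembers the values and forgets the names is ccc.
Passing from generic names to generic objects over a random extension is a
familiar device (compare \cite{CP}), and the aim of adding reals that are generic
over only part of a random extension comes from \cite{Br}. The counting in
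Lemma~\ref{lem:count} is related to Kelley's intersection numbers \cite{Ke}.

\medskip
We first fix a coding. An \emph{$n$-block} is a function $s\colon[n,k)\to2$ with
$n<k<\omega$, and we put $\en(s)=k$. A \emph{code} is a sequence $\sigma$ such
that $\sigma(n)$ is an $n$-block for each $n<\omega$. The codes form a Polish
space $\C$. For $\sigma\in\C$ let
\begin{align*}
E_\sigma&=\{w\in2^\omega:\sigma(n)\subseteq w\text{ for only finitely many }n\},\\
e_\sigma(n)&=\min\{\en(\sigma(m)):m\geq n\}.
\end{align*}
Write $\sigma\sqsubseteq\sigma'$ if for all but finitely many $n$ there is
$m\geq n$ with $\sigma(m)\subseteq\sigma'(n)$.

\begin{lem}\label{lem:codes}
Each $E_\sigma$ is a meager $F_\sigma$ set, and each meager set is contained in
some $E_\sigma$. If $\sigma\sqsubseteq\sigma'$, then
$E_\sigma\subseteq E_{\sigma'}$ and $e_\sigma\leq^*e_{\sigma'}$.
\end{lem}

\begin{proof}
For each $k$, the set of $w$ extending some $\sigma(n)$ with $n\geq k$ is open
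and dense. This gives the first claim. Given closed nowhere dense sets
$K_0\subseteq K_1\subseteq\cdots$, treat the $2^n$ initial segments of length $n$
in turn to find an $n$-block $\sigma(n)$ with no extension in $K_n$. Then
$\bigcup_nK_n\subseteq E_\sigma$.

Let $\sigma\sqsubseteq\sigma'$. If $w$ extends infinitely many $\sigma'(n)$, it
extends infinitely many $\sigma(m)$. If $n$ is large and $n'\geq n$, then
$\en(\sigma'(n'))\geq\en(\sigma(m))\geq e_\sigma(n)$ for some $m\geq n'$.
\end{proof}

Let $I$ be a set and $\mu$ the product measure on $2^{I\times\omega}$. For
$u\in2^{I\times\omega}$, let $u_i\in2^\omega$ be its $i$-th row, and let
$u\res J$ be its restriction to $J\times\omega$. For $J\subseteq I$, an
\emph{$(n,J)$-block} is a function $t\colon2^{I\times\omega}\to2^{[n,k)}$, for
some $k=\en(t)>n$, which depends on finitely many coordinates, all in
$J\times\omega$. Such a function is given by a finite table, so forcing adds no
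new ones. We identify $n$-blocks with $(n,\emptyset)$-blocks, and we write
$s\subseteq t$ if $s(u)\subseteq t(u)$ for all $u$.

A \emph{$J$-code} is a sequence $\tau$ such that each $\tau(n)$ is an
$(n,J)$-block. Its value at $u$ is the code
$\tau[u]=\langle\tau(n)(u):n<\omega\rangle$. We define $\sqsubseteq$ for
$J$-codes by the same formula as for codes. Thus $\tau\sqsubseteq\tau'$ implies
$\tau[u]\sqsubseteq\tau'[u]$ for all $u$. Fix also a meager Borel set
$H\subseteq2^\omega$ of measure one with a recursive code.

\begin{lem}\label{lem:random}
Let $\W$ be a transitive model of \textup{ZFC} containing $J\subseteq I$, and let
$r\in2^{I\times\omega}$ be random over $\W$.
\begin{enumerate}
\item For each code $\sigma\in\W[r\res J]$ there is a $J$-code $\tau\in\W$ with
$\sigma\sqsubseteq\tau[r]$.
\item For each $g\in\omega^\omega\cap\W[r]$ there is a code $\tau\in\W$ with
$g\leq^*e_\tau$.
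\item If $i\in I\smallsetminus J$, then $r_i$ is random over $\W[r\res J]$, and
$r_i+H\not\subseteq E_\sigma$ for each code $\sigma\in\W[r\res J]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $\sigma=\Phi(r)$, where $\Phi$ is a Borel function, coded in $\W$, of
countably many coordinates in $J\times\omega$. In $\W$, approximate
$u\mapsto\Phi(u)(n)$, outside a set of measure $2^{-n}$, by a function of finitely
many of these coordinates. Pad its values with zeros to a common length, and call
the result $\tau(n)$. By the Borel--Cantelli lemma,
$\sigma(n)\subseteq\tau(n)(r)$ for almost all $n$.

(2) Random forcing is $\omega^\omega$-bounding, so an increasing $g'\in\W$ bounds
$g$. Let $\tau(n)$ be zero on $[n,n+g'(n)+1)$.

(3) The first claim is the product theorem for random forcing. Take
$w\in\W[r\res J]$ outside $E_\sigma$. Then $w+r_i\in H$, so $w\in r_i+H$.
\end{proof}

\section{The main theorem}

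Work in the ground model $\V$. Let $P$ and $Q$ be disjoint strictly
$\sigma$-directed sets, and let $\varphi\colon P\to Q$ be a Tukey map. Fix a
cardinal $\lambda=\lambda^{\aleph_0}\geq|P|+|Q|$ and a set $\Lambda$ of size
$\lambda$ disjoint from $P\cup Q$. (The set $\Lambda$ is needed only in
Section~3.) Put $L=P\cup Q$ and $I=Q\cup\Lambda$. For $p\in P$ and $q\in Q$ let
\[
I_p=\emptyset,\qquad I_q=\{q'\in Q:q'\leq q\}\cup\Lambda .
\]

Enumerate $P$ as $\langle p_\alpha\rangle_\alpha$, and let $\rk(p)$ be the least
$\alpha$ with $p\leq p_\alpha$. The rank is weakly increasing, and any strict
upper bound of $p_{\rk(p)}$ lies above $p$ and has larger rank. Define ranks in
$Q$ in the same way, and let $\theta$ be an ordinal above all of them. To each
$x\in L$ we attach a bounded set $D_x\subseteq P$ and a \emph{height} $h(x)$. For
$p\in P$ and $q\in Q$ let
\begin{align*}
D_p&=\{p':p'\leq p\},& h(p)&=(\rk(p),\theta),\\
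D_q&=\{p:\exists p'\geq p\ (\varphi(p')\leq q)\},&
h(q)&=\Bigl(\sup_{p\in D_q}(\rk(p)+1),\ \rk(q)\Bigr).
\end{align*}
Heights are well-ordered lexicographically. For $x,y\in L$ write
\begin{itemize}
\item $y\ll x$ if $D_y\subseteq D_x$ and $h(y)<h(x)$;
\item $y\prec x$ if $y<x$, in $P$ or in $Q$, and $h(y)=h(x)$;
\item $y\lhd x$ if $y\ll x$ or $y\prec x$.
\end{itemize}
Call $A\subseteq L$ \emph{closed} if it is downward closed under $\lhd$, and let
$L_x=\{y:y\ll x\}$.

\begin{lem}\label{lem:index}
\begin{enumerate}
\item The relation $\lhd$ is a strict partial order, each $L_x$ is closed, and
$y\lhd x$ implies $L_y\subseteq L_x$.
\item If $y<x$ in $P$ or in $Q$, then $y\lhd x$ and $I_y\subseteq I_x$. On $P$,
the relations $\lhd$ and $<$ coincide.
\item For each countable $C\subseteq L$ there are $p\in P$ and $q\in Q$ such that
$C\subseteq L_p\cap L_q$ and $C\cap Q\subseteq I_q$.
\end{enumerate}
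\end{lem}

\begin{proof}
If $y<x$ in $P$ or in $Q$, then $D_y\subseteq D_x$ and $h(y)\leq h(x)$. Parts (1)
and (2) follow from this and the definitions.

For (3), let $p'$ bound $\bigcup_{x\in C}D_x$, and take $p>p'$ of larger rank. For
$x\in C$ we have $D_x\subseteq D_p$. Also $h(x)<h(p)$: if $x\in P$ then
$\rk(x)<\rk(p)$, and if $x\in Q$ then the first coordinate of $h(x)$ is at most
$\rk(p')+1\leq\rk(p)$ and the second is below $\theta$.

Next let $q'$ bound $(C\cap Q)\cup\varphi[C\cap P]$, and take $q>q'$ of larger
rank. If $x\in C\cap P$, then $x\in D_q$, which gives $x\ll q$. If $x\in C\cap Q$,
then $x<q$ and $\rk(x)<\rk(q)$, which again gives $x\ll q$.
\end{proof}

We define forcing notions $\bP_A$ for closed $A\subseteq L$. We write $\bP_x$ for
$\bP_{L_x}$, and the definition is by recursion on $h(x)$. A \emph{name at $x$}
is a Boolean-valued $\bP_x$-name $\dot\tau$ for an $I_x$-code. Formally, it
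assigns to each $n$ a partition of unity in $\ro(\bP_x)$ indexed by the
$(n,I_x)$-blocks, with zero values allowed.

A condition $a\in\bP_A$ is a function on a finite subset of $A$, with
$a(x)=(t^a_x,F^a_x)$, where:
\begin{itemize}
\item the \emph{stem} $t^a_x$ is a finite sequence, and $t^a_x(n)$ is an
$(n,I_x)$-block;
\item $F^a_x$ is a finite set of names at $x$.
\end{itemize}
We let $a\leq b$ if $\dom a\supseteq\dom b$ and, for every $x\in\dom b$, we have
$t^a_x\supseteq t^b_x$, $F^a_x\supseteq F^b_x$, and the following whenever
$|t^b_x|\leq n<|t^a_x|$:
\begin{enumerate}
\item[(i)] for each $\dot\tau\in F^b_x$, the condition $a\res L_x$ forces in
$\bP_x$ that $\dot\tau(m)\subseteq t^a_x(n)$ for some $m\geq n$;
\item[(ii)] for each $y\in\dom b$ with $y\prec x$, there is $m$ such that
$\max\{n,|t^b_y|\}\leq m<|t^a_y|$ and $t^a_y(m)\subseteq t^a_x(n)$.
\end{enumerate}
Restriction to a closed set preserves $\leq$, and transitivity follows at once.
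Let $\bP=\bP_L$. Clauses (i) and (ii) concern only new entries of stems. So
adding coordinates or names to a condition yields an extension of it, and
finitely many conditions whose stems are equal at all shared coordinates have a
common extension.

\begin{lem}\label{lem:complete}
Let $A\subseteq A'$ be closed, $a\in\bP_{A'}$, $b\in\bP_A$ and $b\leq a\res A$.
Then $b\cup a\res(A'\smallsetminus A)$ extends $a$ and $b$. Hence $\bP_A$ is a
complete suborder of $\bP_{A'}$.
\end{lem}

\begin{proof}
No stem outside $A$ grows, and clauses (i) and (ii) at $x\in A$ mention only
coordinates in $A$.
\end{proof}

\begin{lem}\label{lem:extend}
Let $a\in\bP$, $x\in\dom a$ and $k<\omega$. There is $b\leq a$ such that:
\begin{enumerate}
\item $t^b_x$ has exactly one more entry than $t^a_x$, and the end of this entry
exceeds $k$;
\item $\dom b\smallsetminus\dom a\subseteq L_x$, and $b(y)=a(y)$ for all
$y\in\dom a$ other than $x$ and its $\lhd$-predecessors.
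\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of $y\in\dom a$ with $y\prec x$. Let $n=|t^a_x|$.
We extend $a$ in finitely many steps, without changing $a(x)$, and collect one
block at each step. The number $m\geq n$ used at a step is chosen beyond the ends
of all blocks collected before.

For each $\dot\tau\in F^a_x$, choose such an $m$. Use Lemma~\ref{lem:complete} to
extend the current condition inside $L_x$ so that it decides $\dot\tau(m)$, and
collect the value.

For each $y\in\dom a$ with $y\prec x$, choose such an $m$ with $m\geq|t^a_y|$.
Apply the induction hypothesis at $y$ until the stem at $y$ has an $m$-th entry,
and collect that entry. The hypothesis applies because all new coordinates lie in
$L_x$, and so none of them is a $\prec$-predecessor of $y$.

Let $c\leq a$ be the resulting condition. The collected blocks occupy disjoint
intervals in $[n,\omega)$ and depend only on $I_x\times\omega$. So they are all
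contained in one $(n,I_x)$-block with end above $k$. Append it to the stem of $c$
at $x$ to obtain $b$. Clauses (i) and (ii) for $b\leq a$ hold at $x$ by
construction. At the other coordinates whose stems grew, they do not mention $x$
and are inherited from $c\leq a$.
\end{proof}

Let $G$ be $\bP$-generic over $\V$, and write $G\res A=G\cap\bP_A$. By
Lemma~\ref{lem:extend}, the union $T_x$ of the stems at $x$ of conditions in $G$
is an $I_x$-code. Let $T=\langle T_x:x\in L\rangle$, with canonical name
$\dot T$. For $p\in P$, $T_p$ is an ordinary code.

\begin{lem}\label{lem:generic}
\begin{enumerate}
\item $\tau\sqsubseteq T_x$ for every $I_x$-code $\tau\in\V[G\res L_x]$.
\item If $y<x$ in $P$ or in $Q$, then $T_y\sqsubseteq T_x$.
\item If $p,p'\in P$ and $p\not\leq p'$, then $e_{T_p}\not\leq^*e_{T_{p'}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from clause (i), since it is dense to put a given name into
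$F_x$. Part (2) follows from (1) if $y\ll x$, and from clause (ii) if $y\prec x$.

For (3), let $a\in\bP$ and $N<\omega$. We may assume that $p,p'\in\dom a$ and
$n=|t^a_p|\geq N$. Apply Lemma~\ref{lem:extend} at $p'$ until the stem at $p'$ has
an $n$-th entry, and let $k$ be its end. The stem at $p$ is unchanged, by
Lemma~\ref{lem:index}(2). Now apply Lemma~\ref{lem:extend} at $p$ to add entries
numbered $n,\dots,k$, all with ends above $k$. Any later entry also ends above
$k$. So the resulting condition forces $e_{T_p}(n)>k\geq e_{T_{p'}}(n)$.
\end{proof}

A \emph{modification} $\pi$ consists of a finite set $S\subseteq L\times\omega$
and, for each $(x,n)\in S$, a permutation $\pi_{x,n}$ of the $(n,I_x)$-blocks. It
acts on stems and on $T$ by applying $\pi_{x,n}$ to the $n$-th entry at $x$. A
condition $a$ \emph{covers} $S$ if $x\in\dom a$ and $n<|t^a_x|$ for all
$(x,n)\in S$.

\begin{lem}\label{lem:modify}
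Each modification $\pi$ induces an automorphism $a\mapsto\pi a$ of the dense set
of conditions covering $S$, which preserves domains and acts on stems as above.
Hence $\pi T$ is the family of codes of a generic filter $\pi G$, and
$\V[\pi G]=\V[G]$.
\end{lem}

\begin{proof}
For closed $A$, let $U_A$ be the set of conditions in $\bP_A$ which cover
$S\cap(A\times\omega)$. It is dense in $\bP_A$ by Lemma~\ref{lem:extend}. Suppose
by recursion that $\pi$ has been defined as an automorphism of $U_{L_x}$ for each
$x\in A$. It then acts on $\ro(\bP_x)$, and so it permutes the names at $x$. For
$a\in U_A$ put
\[
(\pi a)(x)=(\pi t^a_x,\{\pi\dot\tau:\dot\tau\in F^a_x\})\qquad(x\in\dom a).
\]
This is a bijection of $U_A$, and $(\pi a)\res L_x=\pi(a\res L_x)$.

Let $a,b\in U_A$. The stem entries $t^a_x(n)$ and $t^a_y(m)$ in clauses (i) and
(ii) lie beyond the stems of $b$, so $\pi$ does not move them. Thus (ii) is
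preserved in both directions. So is (i), because $\pi$ is an automorphism of
$\ro(\bP_x)$. Therefore $a\leq b$ if and only if $\pi a\leq\pi b$.
\end{proof}

Now let $\dot\bB$ be a $\bP$-name for the measure algebra of $2^{I\times\omega}$,
and let $r$ be random over $\V[G]$. Put
\[
\sigma_x=T_x[r],\qquad
z=(r,\langle\sigma_x:x\in L\rangle)\in\Omega=2^{I\times\omega}\times\C^L .
\]
By a \emph{Baire set} we mean a subset of $\Omega$ given by a Borel condition on
countably many coordinates. \emph{Baire functions} into Polish spaces are defined
likewise. Both are always coded in $\V$, and are reinterpreted in extensions. For
a Baire set $B$, let $\|B\|\in\ro(\bP*\dot\bB)$ be the Boolean value of
$\dot z\in B$. Our forcing notion is the Boolean algebra
\[
\bA=\{\|B\|:B\text{ is a Baire set}\}.
\]
It is a subalgebra of $\ro(\bP*\dot\bB)$ closed under countable joins. For a
family $T'$ of $I_x$-codes ($x\in L$), let
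\[
B^{T'}=\{u\in2^{I\times\omega}:(u,\langle T'_x[u]:x\in L\rangle)\in B\}.
\]
Then $z\in B$ if and only if $r\in B^T$. So $\|B\|\neq0$ if and only if some
condition of $\bP$ forces $\mu(B^{\dot T})>0$.

The forcing $\bP$ is not ccc, as there are $\lambda$ many choices for $T_q(0)$.
However, a stem takes only finitely many \emph{values}, and the next lemma
exploits this.

\begin{lem}\label{lem:count}
Let $B_\xi$ $(\xi<\omega_1)$ be Baire sets with $\|B_\xi\|\neq0$. There is
$\delta>0$ such that, for each $N\geq1$, there are distinct $\xi_1,\dots,\xi_N$ and
a condition of $\bP$ which forces
\[
\sum_{j=1}^N\mu\bigl(B_{\xi_j}^{\dot T}\bigr)>\delta N .
\]
\end{lem}

\begin{proof}
Choose $a_\xi\in\bP$ and a rational $\varepsilon_\xi>0$ such that $a_\xi$ forces
$\mu(B_\xi^{\dot T})>\varepsilon_\xi$. Passing to an uncountable subfamily, we may
assume that:
\begin{itemize}
\item $\varepsilon_\xi=\varepsilon$ for all $\xi$;
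\item the sets $\dom a_\xi$ form a $\Delta$-system with root $R$;
\item for $x\in R$, the length $l_x$ of $t^{a_\xi}_x$ and the ends
$k_{x,n}=\en(t^{a_\xi}_x(n))$ do not depend on $\xi$.
\end{itemize}
Let $S=\{(x,n):x\in R,\ n<l_x\}$. A \emph{pattern} is a function $s$ on $S$ with
$s(x,n)\in2^{[n,k_{x,n})}$. Let $K\geq1$ be the number of patterns, which is
finite, and put $\delta=\varepsilon/K$. Fix a pattern $s_0$.

Given $N$, take any distinct $\xi_1,\dots,\xi_N$ from the subfamily, and write
$a_j$ and $B_j$ for $a_{\xi_j}$ and $B_{\xi_j}$. Let $\pi_j$ be the modification
which, at each $(x,n)\in S$, interchanges $t^{a_j}_x(n)$ and the constant block
$s_0(x,n)$. The conditions $\pi_ja_j$ have the same stems on $R$, and their
domains are disjoint outside $R$. So there is a generic filter $G$ containing all
of them. Let $T$ be its family of codes. For a pattern $s$, let $T^s$ be $T$ with
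its entries on $S$ replaced by the constant blocks $s(x,n)$.

By Lemma~\ref{lem:modify}, the family $T^{(j)}=\pi_j^{-1}T$ comes from a generic
filter containing $a_j$. Hence $\mu(B_j^{T^{(j)}})>\varepsilon$. The family
$T^{(j)}$ agrees with $T$ outside $S$. For each $u\in2^{I\times\omega}$, its
entries on $S$, evaluated at $u$, form a pattern $s$, and then
$T^{(j)}_x[u]=T^s_x[u]$ for all $x\in L$. It follows that
\[
B_j^{T^{(j)}}\subseteq\bigcup_sB_j^{T^s},
\qquad\text{and so}\qquad
\sum_s\sum_{j=1}^N\mu\bigl(B_j^{T^s}\bigr)>\varepsilon N .
\]
Thus $\sum_j\mu(B_j^{T^s})>\delta N$ for some pattern $s$. By
Lemma~\ref{lem:modify} again, $T^s$ comes from a generic filter, and some
condition in that filter forces the required inequality.
\end{proof}

\begin{cor}\label{cor:ccc}
$\bA$ satisfies ccc and is a complete subalgebra of $\ro(\bP*\dot\bB)$.
\end{cor}

\begin{proof}
Suppose that $\|B_\xi\|$ $(\xi<\omega_1)$ are nonzero and pairwise disjoint. Then
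$\bP$ forces that the sets $B_\xi^{\dot T}$ have pairwise null intersections. So
the sum in Lemma~\ref{lem:count} is at most $1$, which is impossible for
$N>1/\delta$. A ccc subalgebra closed under countable joins is closed under all
joins.
\end{proof}

Thus $G*r$ induces an $\bA$-generic filter, and we write $\V[z]$ for the
corresponding extension. Every $\bA$-generic filter can be obtained in this way.
Each real of $\V[z]$ has the form $\Phi(z)$ for a Baire function $\Phi$: given a
name $\dot w$, choose Baire sets whose values are the Boolean values of the
statements $\dot w(n)=1$. Inclusions between Borel sets are absolute, so we may
verify them in $\V[G][r]$.

\begin{lem}\label{lem:support}
For each real $w\in\V[z]$ there are $p\in P$ and $q\in Q$ such that
$w\in\V[G\res L_p][r]$ and $w\in\V[G\res L_q][r\res I_q]$.
\end{lem}

\begin{proof}
There is a countable set $C\subseteq L\cup\Lambda$ in $\V$ such that $w$ is
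computed, by a Borel function coded in $\V$, from
$\langle r_i:i\in C\cap I\rangle$ and $\langle T_x[r]:x\in C\cap L\rangle$. Apply
Lemma~\ref{lem:index}(3) to $C\cap L$. Then $C\cap I\subseteq I_q$, and
$I_x\subseteq I_q$ for all $x\in C\cap L$.
\end{proof}

For $p\in P$ and $q\in Q$, let $f_p=e_{\sigma_p}$ and $E_q=E_{\sigma_q}$. Note that
$\sigma_p=T_p$, and that $r$ is random over every model $\V[G\res L_x]$.

\begin{cor}\label{cor:P}
In $\V[z]$, the set $\{f_p:p\in P\}$ is cofinal in $(\omega^\omega,\leq^*)$, and
$f_p\leq^*f_{p'}$ if and only if $p\leq p'$.
\end{cor}

\begin{proof}
Given $g\in\omega^\omega\cap\V[z]$, take $p$ with $g\in\V[G\res L_p][r]$. By
Lemma~\ref{lem:random}(2), $g\leq^*e_\tau$ for some code $\tau\in\V[G\res L_p]$. By
Lemmata \ref{lem:generic}(1) and \ref{lem:codes}, $e_\tau\leq^*f_p$. The
equivalence follows from Lemma~\ref{lem:generic}(2),(3) and
Lemma~\ref{lem:codes}.
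\end{proof}

\begin{cor}\label{cor:Q}
In $\V[z]$, the set $\{E_q:q\in Q\}$ is cofinal in $\M$, and
$E_q\subseteq E_{q'}$ if and only if $q\leq q'$.
\end{cor}

\begin{proof}
Let $\sigma\in\V[G\res L_q][r\res I_q]$ be a code. By Lemmata \ref{lem:random}(1)
and \ref{lem:generic}(1), there is an $I_q$-code $\tau$ with
$\sigma\sqsubseteq\tau[r]\sqsubseteq\sigma_q$. So $E_q$ contains every meager Borel
set coded in $\V[G\res L_q][r\res I_q]$. Together with Lemma~\ref{lem:support},
this proves cofinality.

If $q\leq q'$, then $E_q\subseteq E_{q'}$ by Lemmata \ref{lem:generic}(2) and
\ref{lem:codes}. Suppose $q\not\leq q'$. Since $q\in I_q$, the previous paragraph
gives $r_q+H\subseteq E_q$. Since $q\notin I_{q'}$ and
$\sigma_{q'}\in\V[G][r\res I_{q'}]$, Lemma~\ref{lem:random}(3) gives
$r_q+H\not\subseteq E_{q'}$.
\end{proof}

We can now state the main theorem.

\begin{thm}\label{thm:main}
For partially ordered sets $P$ and $Q$, the following are equivalent.
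\begin{enumerate}
\item[\textup{(a)}] $P$ and $Q$ are strictly $\sigma$-directed and $P\leT Q$.
\item[\textup{(b)}] Some ccc forcing notion forces that $(\omega^\omega,\leq^*)$ has a
cofinal subset order-isomorphic to $P$ and $(\M,\subseteq)$ has a cofinal subset
order-isomorphic to $Q$.
\end{enumerate}
Moreover, the cofinal subset of $\M$ in \textup{(b)} can be taken to consist of
$F_\sigma$ sets.
\end{thm}

\begin{proof}
If (a) holds, then $\bA$ is as required, by Corollaries \ref{cor:ccc},
\ref{cor:P} and \ref{cor:Q}.

Assume (b). In the extension, $P$ and $Q$ are strictly $\sigma$-directed, so they
are also strictly $\sigma$-directed in $\V$. Since
$(\omega^\omega,\leq^*)\leT\M$, there are names $\dot\varphi\colon P\to Q$ and
$\dot\psi\colon Q\to P$ for which it is forced that $\dot\varphi(p)\leq q$ implies
$p\leq\dot\psi(q)$. By ccc, each $\dot\varphi(p)$ and each $\dot\psi(q)$ has only
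countably many possible values. Let $\varphi(p)$ and $\psi(q)$ be upper bounds of
these values, chosen in $\V$. Then $\varphi(p)\leq q$ implies $p\leq\psi(q)$, so
$\varphi$ is a Tukey map.
\end{proof}

\begin{remark}
In \cite{BK} the dominating reals are indexed by $Q$, and they are what
distinguishes the basic meager sets. Here the random reals $r_q$ do that job.
They add no unbounded reals, which leaves the type of $\omega^\omega$ free. The
real $f_p$ may dominate reals computed from $r_q$, and yet $r_q$ is random over
$\V[f_p]$.
\end{remark}

\section{The null ideal and Cicho\'n's diagram}

For a directed set $X$ without a greatest element, let $\add(X)$ be the least
size of an unbounded subset and $\cof(X)$ the least size of a cofinal subset. Both
numbers are preserved by ccc forcing, since every infinite subset of $X$ in the
extension is covered by a ground model set of the same size.

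We use the following theorem of Bartoszy\'nski (see \cite[Section~2.3]{BJ}). A
\emph{slalom} is a sequence $Z$ with $Z(m)\in[\omega]^{\leq2^m}$ for all $m$. There
are maps assigning a null set $X_g$ to each $g\in\omega^\omega$, and a slalom $Z_Y$
to each null set $Y$, such that $X_g\subseteq Y$ implies $g(m)\in Z_Y(m)$ for
almost all $m$.

\begin{thm}\label{thm:null}
In $\V[z]$, the ideal $\N$ is Tukey equivalent to
$([\lambda]^{\leq\aleph_0},\subseteq)$, and
\begin{gather*}
\add(\N)=\aleph_1,\qquad \add(\M)=\cov(\M)=\non(\N)=\add(Q),\\
\mathfrak b=\add(P),\qquad\mathfrak d=\cof(P),\\
\cov(\N)=\non(\M)=\cof(\M)=\cof(Q),\qquad\cof(\N)=\mathfrak c=\lambda .
\end{gather*}
\end{thm}

\begin{proof}
The values of $\mathfrak b$, $\mathfrak d$, $\add(\M)$ and $\cof(\M)$ are given by
Corollaries \ref{cor:P} and \ref{cor:Q}. There are $\lambda$ many Baire functions,
and the reals $r_i$ are distinct, so $\mathfrak c=\lambda$.

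By Lemmata \ref{lem:support} and \ref{lem:random}(3), for each null set $Y$ there
is $q_Y\in Q$ such that $r_q\in Y$ implies $q\leq q_Y$. So $\{r_q:q\in U\}$ is not
null if $U\subseteq Q$ is unbounded, and $\non(\N)\leq\add(Q)$. Likewise, if a
family of null sets $Y$ covers $2^\omega$, then the elements $q_Y$ are cofinal in
$Q$, and $\cov(\N)\geq\cof(Q)$. The inequalities
$\add(\M)\leq\cov(\M)\leq\non(\N)$ and $\cov(\N)\leq\non(\M)\leq\cof(\M)$ now give
the values of the covering and uniformity numbers.

Identify binary strings with natural numbers, and let $g_i(m)=r_i\res2m$ for
$i\in\Lambda$. We claim that a slalom of $\V[z]$ eventually contains $g_i$ for only
countably many $i$. The argument is of the kind used by Kamburelis \cite{Ka}.
Write the slalom as $\Phi(z)$, where $\Phi$ is a Baire function into the space of
slaloms. For $n<\omega$, consider the Baire sets
\[
B_{i,n}=\{(u,\bar\sigma)\in\Omega:\forall m\geq n\
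(u_i\res2m\in\Phi(u,\bar\sigma)(m))\}.
\]
It suffices to show that, for each $n$, only countably many $\|B_{i,n}\|$ are
nonzero. If this fails for $n$, take $\delta$ from Lemma~\ref{lem:count}, and fix
$m\geq n$ with $2^{-m}<\delta$.

Consider any $N$ distinct indices $i$ and any generic $T$. For a string $v$ of
length $2m$, let $c_v(u)$ be the number of these $i$ with $u_i\res2m=v$. The random
variable $c_v$ has mean $N4^{-m}$ and variance at most $N$. The number of our $i$
with $u\in B_{i,n}^T$ is at most
\[
2^m\max_vc_v(u)\leq N2^{-m}+2^m\sum_v|c_v(u)-N4^{-m}|.
\]
Integrating, we get $\sum_i\mu(B_{i,n}^T)\leq N2^{-m}+8^m\sqrt N$. For large $N$
this is less than $\delta N$, contrary to the choice of $\delta$. The claim
follows.

Hence each null set contains $X_{g_i}$ for only countably many $i\in\Lambda$. This
gives $\add(\N)=\aleph_1$ and $\cof(\N)\geq\lambda$, and it shows that
$C\mapsto\bigcup_{i\in C}X_{g_i}$ is a Tukey map from $[\Lambda]^{\leq\aleph_0}$ to
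$\N$. Conversely, list the Borel null sets as $Y_\alpha$ $(\alpha<\lambda)$, and
send a null set $Y$ to $\{\alpha\}$ for some $\alpha$ with $Y\subseteq Y_\alpha$.
This is a Tukey map from $\N$ to $[\lambda]^{\leq\aleph_0}$.
\end{proof}

\begin{cor}\label{cor:cichon}
Assume \textup{GCH}. Let
$\kappa_1\leq\kappa_2\leq\kappa_3\leq\kappa_4\leq\lambda$ be uncountable cardinals
such that $\kappa_1$ and $\kappa_2$ are regular, $\cf\kappa_3\geq\kappa_2$,
$\cf\kappa_4\geq\kappa_1$ and $\cf\lambda>\omega$. Then in some ccc extension
\begin{gather*}
\add(\N)=\aleph_1,\quad\add(\M)=\cov(\M)=\non(\N)=\kappa_1,\quad
\mathfrak b=\kappa_2,\quad\mathfrak d=\kappa_3,\\
\cov(\N)=\non(\M)=\cof(\M)=\kappa_4,\quad\cof(\N)=\mathfrak c=\lambda .
\end{gather*}
\end{cor}

\begin{proof}
Let $P=[\kappa_3]^{<\kappa_2}$ and $Q=P\times[\kappa_4]^{<\kappa_1}$, ordered by
inclusion in each coordinate. The map $p\mapsto(p,\emptyset)$ is a Tukey map. We
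have $\add(P)=\kappa_2$ and $\add(Q)=\kappa_1$. By GCH, $\cof(P)=|P|=\kappa_3$,
$\cof(Q)=|Q|=\kappa_4$ and $\lambda^{\aleph_0}=\lambda$. Apply
Theorem~\ref{thm:null}.
\end{proof}

\begin{remark}
The regularity and cofinality assumptions in Corollary~\ref{cor:cichon} are all
necessary. Indeed, $\add(\M)$ and $\mathfrak b$ are regular,
$\cf\mathfrak d\geq\mathfrak b$, $\cf(\non(\M))\geq\add(\M)$ and
$\cf\mathfrak c>\omega$. The case $\kappa_1=\kappa_2$, $\kappa_3=\kappa_4$ with
regular values gives Brendle's constellation \cite[Main Theorem~B]{Br}.
\end{remark}

The natural extension of Theorem~\ref{thm:main} to three orders remains open.

\begin{q}\label{q}
Let $P\leT Q\leT R$ be strictly $\sigma$-directed. Is there a ccc extension in
which $\omega^\omega$, $\M$ and $\N$ have cofinal subsets isomorphic to $P$, $Q$
and $R$ respectively?
\end{q}

Theorem~\ref{thm:null} answers this only when $R=[\lambda]^{\leq\aleph_0}$ with
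$\lambda=\lambda^{\aleph_0}\geq|P|+|Q|$, and only up to Tukey equivalence for $\N$.
Its proof shows the obstacle: Lemma~\ref{lem:count}, which is our source of the
chain condition, also keeps $\add(\N)$ equal to $\aleph_1$.

\end{document}
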